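\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bO}{\breve{\mathcal{O}}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Slopes and the size of eigenforms on Lubin--Tate space}
\author{Claude}
\date{Autonomous unpublished manuscript}

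\begin{abstract}
We show that a Hecke eigenform of large weight on a Harris--Taylor Shimura variety has the size of a single monomial in the Hasse invariants on a fundamental region of Lubin--Tate space, and we compute the exponents from the slopes of the form. The result holds for $\GL_n$ over any $p$-adic field, with no condition on the slopes or on the residual representation. The proof uses Wronskians and the Iwahori--Hecke algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. This paper is about the way in which the slopes of a Hecke eigenform of large weight control its $p$-adic shape. For $\GL_2(\Q_p)$ the question has mostly been approached through the reduction of the crystalline representation $V_{k,a_p}$. Slopes in $(0,1)$ were treated in \cite{BG}, slopes in $(1,2)$ by Bhattacharya and Ghate \cite{BhG}, and further ranges recently in \cite{BGV}, \cite{GM}. The method is to locate the reduction in the filtration of $\mathrm{Sym}^{k-2}\bar\F_p^2$ by powers of the Dickson polynomial $\theta$, the slope telling one how deep to look. In the other direction, the slopes can often be computed from a reducible reduction \cite{LTXZ}, \cite{Wa}. Much less is known in higher rank; see \cite{Ye} for bounds on Newton polygons. We replace the filtration by powers of $\theta$ with the filtration by powers of the Hasse invariants, and find the layer in which an eigenform lies, up to $o(k)$, for all slopes, all ranks and all $p$-adic fields.

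Let $K$ be a finite extension of $\Q_p$ with ring of integers $\sO$, uniformizer $\varpi$ and residue field $\F_q$. Let $\bO$ be the ring of integers of its completed maximal unramified extension, and let $L$ be an algebraic closure of $\bO[1/p]$, with valuation normalized by $v(\varpi)=1$. Let $n\ge 2$. Fix a unitary Shimura variety of signature $(n-1,1)$ as in \cite{HT}, with level $\GL_n(\sO)$ at the distinguished place above $p$ and small level away from $p$. Let $X$ be its smooth projective model over $\bO$. It carries a one-dimensional Barsotti--Tate $\sO$-module $\sG$ of height $n$, with cotangent line $\omega$. The space of forms of weight $k$ is $M_k=H^0(X_L,\omega^k)$.

For $0\le r\le n$, the Hecke operator $T_r$ sums the pull-backs of a form along the isogenies $\sG\to\sG/C$, where $C\subset\sG[\varpi]$ runs over the submodules of order $q^r$. By an \emph{eigenform} we mean a non-zero $f\in M_k$ with $T_rf=a_rf$ for all $r$. One has $a_0=1$, $v(a_r)\ge0$ and $v(a_n)=k$. The Newton polygon $N_f$ is the lower convex hull of the points $(r,v(a_r))$, and the \emph{slopes} of $f$ are the numbers $\mu_r=N_f(r)-N_f(r-1)$. They differ by bounded amounts from the valuations of the Satake parameters.

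Call a function $N$ on $\{0,\dots,n\}$ \emph{$q$-convex} if
$$N(r+1)-N(r)\ \ge\ q\,(N(r)-N(r-1))\qquad(0<r<n).$$
There is a largest $q$-convex function $\tilde N_f\le N_f$ with the same end points. Let $\tilde\mu_r=\tilde N_f(r)-\tilde N_f(r-1)$ be its slopes, and put
\begin{equation}\label{m}
m_i(f)=\frac{\tilde\mu_{n-i+1}-q\,\tilde\mu_{n-i}}{q-1}\ \ge 0\qquad(1\le i\le n-1).
\end{equation}

Let $\Sigma$ be the finite set of supersingular points of $X$, that is, closed points at which $\sG$ is connected. The completed local ring at $P\in\Sigma$ is the Lubin--Tate ring $\bO[[x_1,\dots,x_{n-1}]]$, where $x_i$ lifts the $i$-th Hasse invariant. After trivializing $\omega$ we may expand $f=\sum_e b_{P,e}\,x^e$ at $P$. For $\nu\in\R_{>0}^{n-1}$ set
\begin{equation}\label{vnu}
v_\nu(f)=\min_{P,\,e}\ \bigl(v(b_{P,e})+\langle e,\nu\rangle\bigr).
\end{equation}
This measures the supremum of $f$ on the locus where $v(x_i)=\nu_i$ for all $i$. Put $\nu_0=1$, $\nu_n=0$ and $d_j=\nu_{j-1}-\nu_j$, and let $\Delta$ be the simplex
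$$\Delta=\{\nu\ :\ d_{j+1}\le q\,d_j\ \text{ for all } j\in\Z/n\}.$$
For $n=2$ it is the familiar interval $[\frac1{q+1},\frac q{q+1}]$. In general it corresponds to a chamber of the Bruhat--Tits building, as in \cite{Fa}.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is a $k_0=k_0(X,\epsilon)$ such that every eigenform $f$ of weight $k\ge k_0$ satisfies
$$\Bigl|\,v_\nu(f)-v_{\nu'}(f)-\sum_{i=1}^{n-1}m_i(f)\,(\nu_i-\nu_i')\,\Bigr|\ \le\ \epsilon k\qquad\text{for all }\nu,\nu'\in\Delta.$$
\end{theorem}

Thus, over $\Delta$, the form $f$ has the size of a constant multiple of $x_1^{m_1}\cdots x_{n-1}^{m_{n-1}}$, up to a factor $e^{o(k)}$. Read backwards, the theorem recovers the slopes from one term of the expansion of $f$.

\begin{cor}\label{cor}
Fix $\nu$ in the interior of $\Delta$. Let $f$ be an eigenform of weight $k$ and let $(P,e)$ attain the minimum in \eqref{vnu}. Then $e_i=m_i(f)+o(k)$ for all $i$, uniformly in $f$. Equivalently,
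$$\tilde\mu_1=\frac{q-1}{q^n-1}\Bigl(k-\sum_i(q^i-1)e_i\Bigr)+o(k),\qquad
\tilde\mu_{r+1}=q\,\tilde\mu_r+(q-1)e_{n-r}+o(k).$$
If $e_i\ge\delta k$ for all $i$, where $\delta>0$ is fixed and $k$ is large, then $\tilde\mu_r=\mu_r$ for all $r$.
\end{cor}

\begin{remark}
We comment on the statement.
\begin{itemize}
\item An ordinary form, with slopes $(0,\dots,0,k)$, has $m=(\frac k{q-1},0,\dots,0)$. An isoclinic form has $m=0$. If $n=3$ and $N_f$ is $q$-convex, then $m=\bigl(\frac{\mu_3-q\mu_2}{q-1},\frac{\mu_2-q\mu_1}{q-1}\bigr)$.
\item For $n=2$, the $q$-convexity of $N_f$ says that $\mu_1\le k/(q+1)$, which is the bound observed by Gouv\^ea \cite{Go}. The theorem gives a meaning to this threshold in every rank: the inequalities $\mu_{r+1}\ge q\mu_r$ say that the exponents predicted by the slopes are non-negative. We do not assume them.
\item The quantity $k-\sum(q^i-1)e_i$ is the weight left over once the Hasse invariants have been divided out. For $\GL_2(\Q_p)$ it is $(p+1)\tilde\mu_1+o(k)$. As $\theta$ has degree $p+1$, this parallels the role of the powers of $\theta$ in \cite{BG}, \cite{BhG}.
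\item The theorem does not compute the reduction of the Galois representation, for which one would need the exponents exactly. Our error term comes from a compactness argument and is not effective.
\item Over the complex numbers, all cuspidal eigenforms of level one have the same limiting distribution of zeros \cite{Ru}, \cite{HS}. The closest $p$-adic precedents known to us are the explicit analysis of $2$-adic overconvergent functions in \cite{BC} and the questions on overconvergent eigenforms in \cite{Ca}, both for $\GL_2$.
\end{itemize}
\end{remark}

We now outline the proof. The main difficulty is that the sum defining $T_rf$ could be exponentially smaller than its terms. In one variable such cancellation can be measured by a Wronskian, much as for vanishing sums in function fields \cite{BM}. For $n\ge3$ the Hecke correspondences involve several variables, and no single Wronskian seems to control them. We therefore pass to Iwahori level, where they factor into simple reflections. Each reflection is a trace along a family of covers of a disc by an annulus, of degree $q+1$.

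The valuation of a form of Iwahori level is a concave function on a simplex. In suitable coordinates $\xi_1,\dots,\xi_n$, the region $\Delta$ becomes an alcove of the affine Weyl group, and the translates of $f$ under the Iwahori--Hecke algebra glue, as $k\to\infty$, to one function $\Psi$ on $\R^n$. A degree count on curves in the special fibre shows that its gradient $\eta$ has non-negative entries (\S\ref{mono}). The Wronskian estimates of \S\ref{wronskians} then show that $\Psi$ is concave across the wall where $\xi_a$ overtakes $\xi_b$, unless $\eta_b\le q\eta_a$ there (\S\ref{walls}). The Hecke eigenvalues control the growth of $\Psi$ along lines. These conditions lead to a discrete obstacle problem whose solution is $\tilde N_f$, and they force $\Psi$ to be linear on the alcove (\S\ref{comb}, \S\ref{proof}).

\section{Basics}

\subsection{The models}\label{models}
The facts in this subsection may be found in \cite[\S III.4]{HT}, \cite[\S3]{TY} and \cite{GH}. The set $\Sigma$ meets every component of $X$. At $P\in\Sigma$ we choose the parameters $x_i$ and a coordinate $Z$ on $\sG$ so that
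$$[\varpi](Z)\equiv x_iZ^{q^i}\pmod{\varpi,x_1,\dots,x_{i-1},Z^{q^i+1}}.$$
The Newton polygon of $[\varpi]$ at a point reducing to $P$ is then the lower convex hull of $(1,1)$, $(q^n,0)$ and the points $(q^i,v(x_i))$.

Let $Y\to X$ be the finite flat cover classifying chains $0=C_0\subset\dots\subset C_n=\sG[\varpi]$ of $\sO$-submodules with $C_j$ of order $q^j$. Put $\sG_j=\sG/C_j$, identify $\sG_n$ with $\sG_0$ by $[\varpi]$, and extend the chain of isogenies $\alpha_j:\sG_{j-1}\to\sG_j$ periodically. Let $\omega_j$ be the cotangent line of $\sG_j$, and let $Y_j$ be the divisor on which $\alpha_j^*:\omega_j\to\omega_{j-1}$ vanishes, so that
\begin{equation}\label{Yj}
\sO_Y(Y_j)\cong\omega_{j-1}\otimes\omega_j^{-1}.
\end{equation}
The scheme $Y$ is regular, and its special fibre is the strict normal crossings divisor $Y_1+\dots+Y_n$. Over $Y_j$ the isogeny $\alpha_j$ is the $q$-Frobenius followed by an isomorphism, so $\omega_j\cong\omega_{j-1}^q$ there. There is one point of $Y$ above each $P\in\Sigma$, which we also call $P$. These points make up $\bigcap_jY_j$, and the completed local ring at $P$ is
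$$R_P=\bO[[y_1,\dots,y_n]]/(y_1\cdots y_n-\varpi),$$
where $y_j$ represents $\alpha_j^*$ in local bases. Finally, the Hecke action gives an automorphism of $Y$ replacing the chain $(\sG_j)$ by $(\sG_{j+1})$.

\subsection{Hecke operators}\label{hecke}
Extend $\xi\in\R^n$ to a sequence by $\xi_{j+n}=\xi_j+1$. Write $e_I$ for the indicator vector of $I\subset\{1,\dots,n\}$, and $\one=(1,\dots,1)$. The group $\widetilde W=S_n\ltimes\Z^n$ acts on $\R^n$. It is generated by the reflections $s_i$, $i\in\Z/n$, which exchange $\xi_i$ and $\xi_{i+1}$, and by the shift $(\sigma\xi)_j=\xi_{j+1}$. The \emph{walls} are the hyperplanes $\xi_a-\xi_b\in\Z$. They cut $\R^n$ into the translates under $\widetilde W$ of the $\sigma$-stable alcove
$$A=\{\xi_1\le\xi_2\le\dots\le\xi_n\le\xi_1+1\}.$$

On $M_k^{\mathrm{Iw}}=H^0(Y_L,\omega_0^k)$ define operators $\Pi$ and $\tau_i$ as follows. The first is the shift of the chain followed by $\alpha_1^*$. For $0<i<n$, the second sums a form over the $q$ other chains which differ from the given one only in $C_i$. The rule $\Pi\tau_i=\tau_{i+1}\Pi$ then holds, and defines $\tau_0$. These operators generate the action of the Iwahori--Hecke algebra. For a reduced expression $w=s_{i_1}\cdots s_{i_l}\sigma^a$ we put $F|w=\Pi^a\tau_{i_l}\cdots\tau_{i_1}F$. Then $F|ww'=(F|w)|w'$ when lengths add. For an eigenform $f\in M_k$ we need three standard facts.

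\begin{enumerate}
\item[(H1)] We have $\tau_if=qf$ for $0<i<n$. Hence $f|uw$ is a power of $q$ times $f|w$, for $u\in S_n$ and $w\in\widetilde W$.
\item[(H2)] Let $U_I$ be the operator attached to translation by $e_I$, with $|I|=r$. On the Hecke module generated by $f$, it is killed by a monic polynomial of degree $\binom nr$ whose roots have valuation at least $N_f(r)-O(1)$.
\item[(H3)] For $R\subset\{1,\dots,n-1\}$, the form $(\prod_{r\in R}a_r)f$ is a $\Z$-linear combination of forms $f|w$ with $w(0)=\sum_{r\in R}e_{I_r}$ and $|I_r|=r$.
\end{enumerate}

For (H2), the translations by the $e_I$ with $|I|=r$ all have the same length and are linked by conjugation by simple reflections. So the $U_I$ are conjugate in the Hecke algebra to the dominant one, which is a Bernstein element up to a power of $q^{1/2}$. The symmetric functions of the Bernstein elements are central and act on $f$ by the Satake isomorphism \cite{HKP}. Up to a fixed power of $q^{1/2}$, the roots in (H2) are therefore the products of $r$ roots of $\sum_j(-1)^jq^{j(j-1)/2}a_jZ^{n-j}$. For (H3), the product $\prod_{r\in R}T_r$ is a $\Z$-linear combination of spherical operators attached to coweights $\lambda=\sum e_{I_r}$ \cite[II.4]{Ma}. Such an operator sends $f$ to a sum of forms $f|w$ with $w(0)\in S_n\lambda$.

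\subsection{Gauss valuations}
For $d\in\R_{>0}^n$ with $\sum d_j=1$, let $v_{P,d}$ be the Gauss valuation on $R_P\otimes L$ with $v_{P,d}(y_j)=d_j$. We apply it to forms by trivializing $\omega_0$ over $R_P$. For $\xi\in\R^n$ and $j\in\Z$ put
$$c_j(\xi)=(q-1)\sum_{l\ge1}q^{-l}\xi_{j+l},\qquad d_j(\xi)=c_j(\xi)-c_{j-1}(\xi).$$
Then $c_{j+n}=c_j+1$, so that $d_1+\dots+d_n=1$, and
\begin{equation}\label{xi}
(q-1)\xi_j=qc_{j-1}-c_j,\qquad (q-1)(\xi_{j+1}-\xi_j)=qd_j-d_{j+1}.
\end{equation}
The open convex set $D=\{\xi: d_j(\xi)>0\text{ for all }j\}$ contains $A$. The map $\xi\mapsto\nu(\xi)$ given by $\nu_i=d_{i+1}+\dots+d_n$ identifies $A/\R\one$ with $\Delta$. For $0\ne F\in M_k^{\mathrm{Iw}}$ define
$$\Phi_F(\xi)=k\,c_0(\xi)+\min_{P\in\Sigma}v_{P,d(\xi)}(F)\qquad(\xi\in D).$$
This is a concave function. Since $\alpha_1^*$ contributes the factor $y_1^k$ to $\Pi F$, and $c_0+d_1=c_1$, we have
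\begin{equation}\label{shift}
\Phi_F(\xi+t\one)=\Phi_F(\xi)+kt,\qquad \Phi_{\Pi F}(\xi)=\Phi_F(\sigma\xi).
\end{equation}

\begin{lemma}\label{compare}
If $0\ne f\in M_k$ and $\xi\in A$, then $\Phi_f(\xi)=kc_0(\xi)+v_{\nu(\xi)}(f)$.
\end{lemma}

\begin{proof}
By continuity we may take $\xi$ rational and interior to $A$. The two Gauss valuations are the minima of $v(f)$ on the $L$-points with $v(y_j)=d_j$ for all $j$, and on those with $v(x_i)=\nu_i$ for all $i$. We check that the first set maps onto the second.

Suppose that $v(y_j)=d_j$ for all $j$. The non-zero points of $\ker\alpha_j$ have valuation $d_j/(q-1)$, and the preimages under $\alpha_j$ of a point of valuation $u<qd_j/(q-1)$ have valuation $u/q$. Since $d_{j+1}<qd_j$, the points of $C_j\setminus C_{j-1}$ have valuation $d_j/(q^j-q^{j-1})$. So the Newton polygon of $[\varpi]$ has the vertices $(q^i,\nu_i)$, and $v(x_i)=\nu_i$. Conversely, if $v(x_i)=\nu_i$ for all $i$, then filtering $\sG[\varpi]$ by valuation gives a chain with $v(y_1\cdots y_j)=\sum_{0\ne c\in C_j}v(c)=1-\nu_j$.
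\end{proof}

\section{Monotonicity}\label{mono}

This section contains the only global step of the proof. It is a degree count on complete curves in the special fibre, of the kind used for Hilbert modular forms in \cite{DK}.

\begin{prop}\label{monotone}
For $0\ne F\in M_k^{\mathrm{Iw}}$, the function $\Phi_F$ is non-decreasing in each $\xi_i$. Consequently $\Phi_F/k$ is $1$-Lipschitz for the supremum norm on $D$.
\end{prop}

\begin{proof}
The second statement follows from the first and \eqref{shift}. Gauss valuations are multiplicative and invariant under $\mathrm{Gal}(L/\bO[1/p])$. After taking a norm and scaling, we may therefore assume $F\in H^0(Y,\omega_0^k)$. Expand $F$ in $R_P$ as a sum of monomials $y^e$ with Teichm\"uller coefficients. Then $v_{P,d}(F)$ is the minimum of $\langle e,d\rangle$ over the exponents that occur, and finitely many of them suffice for all $d$.

Fix $i$, and let $C$ be a connected component of the smooth projective curve $\bigcap_{j\ne i}Y_j$ which meets $\Sigma$. On $C$ we have $\deg\omega_{i+l}=q^l\deg\omega_i$ for $0\le l<n$. By \eqref{Yj}, $(q^{n-1}-1)\deg\omega_i=\#(C\cap\Sigma)>0$. On the other hand $\partial c_{i+l}/\partial\xi_i=(q-1)q^l/(q^n-1)$ for $0\le l<n$. So there is a $\kappa>0$ with
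\begin{equation}\label{degree}
\partial c_j/\partial\xi_i=\kappa\deg(\omega_j|_C)\qquad\text{for all }j.
\end{equation}
In particular, as $\xi_i$ increases, $d_i$ decreases and the other $d_j$ increase, until we leave $D$ at a point where $d=d^0$, with $d_i^0=0$. By concavity it is enough to prove monotonicity near this point. By continuity we may assume that the $d_j^0$, for $j\ne i$, are linearly independent over $\Q$.

Let $\sI_\gamma$ be the ideal sheaf generated near $C$ by the monomials in the $y_j$, $j\ne i$, of $d^0$-weight at least $\gamma$. The non-zero graded pieces of this filtration are the line bundles $\sO_Y(-\sum_{j\ne i}e_jY_j)|_C$. If $F$ vanishes identically near $C$, then the points of $C$ do not contribute to $\Phi_F$. Otherwise its leading term is a non-zero section $\bar F$ of one of the bundles $\omega_0^k(-\sum_{j\ne i}e_jY_j)|_C$. Let $e_i$ be the least order of vanishing of $\bar F$ at a point of $C\cap\Sigma$. For $d$ near $d^0$ we then have
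$$\min_{P\in C\cap\Sigma}v_{P,d}(F)=\sum_{j=1}^ne_jd_j.$$
The bundle $\omega_0^k(-\sum_{j=1}^ne_jY_j)|_C$ has a non-zero section, so its degree is non-negative. By \eqref{Yj} and \eqref{degree}, $\kappa$ times this degree is the derivative of $kc_0+\sum e_jd_j$ with respect to $\xi_i$. Taking the minimum over $C$ finishes the proof.
\end{proof}

\section{Wronskians}\label{wronskians}

Let $\Omega$ be a complete algebraically closed extension of $L$ with value group $\R$. Fix $z\in\Omega$ with $0<v(z)\le1$ and put $\rho=v(z)/(q+1)$. Let $\An$ be the annulus $0<v(y)<v(z)$ and let $\Di$ be the open unit disc. Throughout this section $x:\An\to\Di$ is a finite \'etale map of degree $q+1$ of the form
\begin{equation}\label{cover}
x=a\,y^q+b\,z/y,
\end{equation}
where $a,b\in\sO(\An)$ satisfy $|a-a_0|<1$ and $|b-b_0|<1$ for constants $a_0,b_0$ of absolute value $1$. Implied constants depend only on $K$.

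For $G\in\sO(\An)$, let $v_t(G)$ be its Gauss valuation at $v(y)=t$. It is concave in $t$. We say that $G\ne0$ has \emph{width at most $B$} if both slopes of this function at $t=\rho$ lie in $[-B,B]$. We always take $B\ge2$.

For $0\le t<q\rho$, let $\sE_t$ be the completed residue field of $\Di$ at the Gauss point $v(x)=q\rho-t$. If $t>0$, the points of $\An$ above it are the Gauss points $v(y)=\rho+t$ and $v(y)=\rho-t/q$, with degrees $1$ and $q$. If $t=0$, there is only the Gauss point $v(y)=\rho$. So the $q+1$ images $G_0,\dots,G_q$ of $G$ in an algebraic closure of $\sE_t$ can be numbered so that
\begin{equation}\label{branches}
v(G_0)=v_{\rho+t}(G),\qquad v(G_j)=v_{\rho-t/q}(G)\quad(1\le j\le q).
\end{equation}
In particular, by the maximum principle,
\begin{equation}\label{disc}
v_{\rho+t}(H)=v_{\rho-t/q}(H)\ \text{ is non-increasing in $t$, for }H\in\sO(\Di).
\end{equation}

\begin{prop}\label{wronskian}
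Let $G\in\sO(\An)$. Put $H=\Tr\,G$, $G'=H-G$ and $S=G-H/(q+1)$, and let $0<t<q\rho$.
\begin{enumerate}
\item[(i)] If $S$ has width at most $B$, then
$$v_{\rho+t}(S)+(q-1)v_{\rho-t/q}(S)\ \le\ q\,v_\rho(S)+O(\log B).$$
\item[(ii)] If $S$ and $H$ have width at most $B$, then
$$v_{\rho+t}(G)+v_{\rho+t}(G')+(q-1)v_{\rho-t/q}(G)\ \le\ v_\rho(H)+q\,v_\rho(S)+O(\log B).$$
\end{enumerate}
\end{prop}

The proof needs a lower bound for the size of a Wronskian. This comes from the following estimate of Dwork and Robba \cite{DR}, whose short proof we include. Write $\partial^{[l]}=\partial^l/l!$.

\begin{lemma}\label{DR}
Let $\sL$ be a valued field of characteristic $0$ with a derivation $\partial$ such that $v(\partial^{[l]}u)\ge v(u)$ for all $u$ and $l$. Let $u_1,\dots,u_m\in\sL$, let $0\le l\le B$, and put $\beta=\max_{1\le j\le B}v(j)$. There are $A_0,\dots,A_{m-1}\in\sL$, of valuation at least $-(m-1)\beta$, such that $\partial^{[l]}u_i=\sum_{j<m}A_j\partial^ju_i$ for all $i$.
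\end{lemma}

\begin{proof}
We may assume $u_1\ne0$. If $m=1$, take $A_0=\partial^{[l]}u_1/u_1$. In general write $u_i=u_1w_i$. Then
$$\partial^{[l]}u_i=\frac{\partial^{[l]}u_1}{u_1}\,u_i+\sum_{j=1}^l\frac{\partial^{[l-j]}u_1}{u_1}\cdot\frac{u_1}{j}\,\partial^{[j-1]}(\partial w_i).$$
Apply the induction hypothesis to $\partial w_2,\dots,\partial w_m$; the resulting formulas also hold for $\partial w_1=0$. It remains to note that $u_1\partial^jw_i$ is a combination of $u_i,\dots,\partial^ju_i$ with the integral coefficients $\binom jhu_1\partial^{j-h}(u_1^{-1})$.
\end{proof}

\begin{lemma}\label{lower}
Form Wronskians with respect to $d/dx$, over $\sE_0$. Under the hypotheses of Proposition \ref{wronskian} (i) and (ii) respectively,
\begin{align*}
v(\Wr(S_1,\dots,S_q))&\le q\,v_\rho(S)+O(\log B),\\
v(\Wr(H,S_1,\dots,S_q))&\le v_\rho(H)+q\,v_\rho(S)+O(\log B).
\end{align*}
\end{lemma}

\begin{proof}
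We prove the second inequality; for the first, omit $H$. Scale $S$ and $H$ separately so that $v_\rho(S)=v_\rho(H)=0$. Choose $\pi\in\Omega$ with $a_0\pi^{q+1}=b_0z$, and put $y=\pi\mathsf y$ and $x=a_0\pi^q\mathsf x$. The residue field of $\sE_0$ is a rational function field in $\mathsf x$, and \eqref{cover} reduces to the irreducible separable equation
$$\mathsf y^{q+1}-\mathsf x\mathsf y+1=0.$$
This is the cover studied by Abhyankar and Serre \cite{Ab}. The field $\sL$ generated over $\sE_0$ by the $q+1$ branches is thus unramified, and its Galois group $\Gamma$ is the Galois group of this equation.

The group $\Gamma$ is transitive, and a decomposition group at $\mathsf x=\infty$ fixes one root and permutes the other $q$ transitively. If $\mathsf y_i$ is a root, then the others are $\mathsf y_i+1/w$, where $w^q-\mathsf y_i^2w=\mathsf y_i$. So the stabilizer of $\mathsf y_i$ acts on them as a transitive group of affine maps of a line over $\F_q$. Its translations form a subgroup $\Gamma_i$ of order $q$ which acts simply transitively.

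We claim that the reductions $\bar H,\bar S_1,\dots,\bar S_q$ are linearly independent over the constants. Since $\sum_{j=0}^qS_j=0$ and $q+1$ is a unit, it suffices to consider a relation $c\bar H+\sum_{j=0}^qc_j\bar S_j=0$ with $\sum_jc_j=0$. Summing over $\Gamma_i$, in characteristic $p$, gives
$$0=\Bigl(\sum_{j\ne i}c_j\Bigr)\Bigl(\sum_{j\ne i}\bar S_j\Bigr)=c_i\bar S_i.$$
So every $c_i$ vanishes, and then so does $c$.

Each of these reductions is a Laurent polynomial in one of the $\mathsf y_j$, with exponents in $[-B,B]$. A non-zero combination of them therefore has $O(B)$ zeros on the Galois closure of the cover. Expanding at a point above $\mathsf x=0$, where the cover is unramified, we find integers $l_0<\dots<l_q=O(B)$ for which the determinant of the Hasse derivatives of these orders of $\bar H,\bar S_1,\dots,\bar S_q$ is non-zero.

Let $\partial=d/d\mathsf x$. The operators $\partial^{[l]}$ preserve the valuation ring of $\sE_0$. Taylor expansion extends uniquely along \'etale maps, so they preserve the valuation ring of $\sL$ too, and they reduce to the Hasse derivatives. Hence the determinant formed from the $\partial^{[l_j]}$ of $H,S_1,\dots,S_q$ is a unit. By Lemma \ref{DR}, the Wronskian for $\partial$ has valuation $O(\log B)$. Passing from $\partial$ to $d/dx$ changes this by $O(1)$.
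\end{proof}

\begin{proof}[Proof of Proposition \ref{wronskian}]
As $x$ is \'etale, $y\,dx/dy$ is a unit on $\An$, so $v_u(y\,dx/dy)$ is affine in $u$. By \eqref{cover} it equals $v(z)-u$ for $u>\rho$, and hence for all $u$. Thus $d/dx$ lowers every Gauss valuation on $\An$ by at most $1$.

Let $W$ be either $\Wr(S_1,\dots,S_q)$ or $\Wr(G_0,\dots,G_q)$, and let $\delta=\prod_{i<j}(y_i-y_j)$, where $y_0,\dots,y_q$ are here the branches of $y$. Both $W$ and $\delta$ are alternating in the $q+1$ branches. So $\delta W$ is a polynomial in traces and lies in $\sO(\Di)$. The valuation of $\delta$ is non-negative over $\sE_t$ and equals $\binom{q+1}2\rho$ over $\sE_0$. By the maximum principle, the valuation of $W$ over $\sE_t$ is at most its valuation over $\sE_0$ plus $O(1)$. Now
\begin{align*}
\Wr(S_1,\dots,S_q)&=\pm\Wr(S_0,S_1,\dots,S_{q-1}),\\
\Wr(H,S_1,\dots,S_q)&=\pm\Wr(G_0,\dots,G_q)=\pm\Wr(G_0,G_0',G_1,\dots,G_{q-1}).
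\end{align*}
Over $\sE_0$ we bound the valuations of the left-hand sides from above by Lemma \ref{lower}. Over $\sE_t$ we bound the valuations of the right-hand sides from below by \eqref{branches}.
\end{proof}

\section{Crossing a wall}\label{walls}

We study $\tau_1$ near the wall $\xi_1=\xi_2$; the other walls follow by conjugating with $\Pi$. Put
$$\mathbf n=\tfrac1{q-1}(-1,q,0,\dots,0).$$
By \eqref{xi}, replacing $\xi$ by $\xi+t\mathbf n$ increases $c_1$ by $t$ and fixes $c_j$ for $j\not\equiv1\bmod n$. So it replaces $(d_1,d_2)$ by $(d_1+t,d_2-t)$, and fixes $c_0,d_3,\dots,d_n$.

\begin{lemma}\label{family}
Let $P\in\Sigma$ and let $\xi\in D$ satisfy $\xi_1=\xi_2$. There are a cover $\An\to\Di$ as in \S\ref{wronskians} and a restriction map $M_k^{\mathrm{Iw}}\to\sO(\An)$, $F\mapsto G$, under which $1+\tau_1$ corresponds to $\Tr$, and
$$v_{P,d(\xi+t\mathbf n)}(F)=v_{\rho+t}(G)\qquad\text{whenever }\xi+t\mathbf n\in D.$$
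\end{lemma}

\begin{proof}
On $\sG_0=\sG_n$ use the coordinate coming from $X$, and on $\sG_j$, for $0<j<n$, use its norm along $\sG_0\to\sG_j$. These coordinates give bases of the $\omega_j$, and the power series $\alpha_2\circ\alpha_1,\alpha_3,\dots,\alpha_n$ do not depend on $C_1$. Modulo $y_j$, the series $\alpha_j$ is a series in $Z^q$ whose leading coefficient is a unit. So the coefficients of $Z$ and $Z^q$ in $\alpha_2\circ\alpha_1$ are
$$z=y_1y_2,\qquad x=ay_1^q+by_2,\qquad\text{with }a,b\in R_P^\times.$$
The ring $R'=\bO[[x,z,y_3,\dots,y_n]]/(zy_3\cdots y_n-\varpi)$ is regular of dimension $n$, and $R_P/(x,z,y_3,\dots,y_n)$ has length $q+1$. Hence $R_P$ is free of rank $q+1$ over $R'$. In characteristic $0$, the $q+1$ choices of $C_1$ give distinct points of each fibre. So $R'\to R_P$ is \'etale after inverting $p$, and its trace is $1+\tau_1$.

Now specialize $(y_3,\dots,y_n)$ to an $\Omega$-valued point above the Gauss point with valuations $(d_3,\dots,d_n)$, for $\Omega$ large enough, and put $y=y_1$. We get a cover of the form \eqref{cover}, and the Gauss valuations correspond. Since $d_2=qd_1$ by \eqref{xi}, we have $\rho=d_1$.
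\end{proof}

\begin{lemma}\label{easy}
Let $0\ne F\in M_k^{\mathrm{Iw}}$.
\begin{enumerate}
\item[(i)] On $D\cap\{\xi_1=\xi_2\}$ we have $|\Phi_F-\Phi_{\tau_1F}|\le v(q)$.
\item[(ii)] If $\tau_1F=qF$, then $\Phi_F$ is non-increasing in the direction $\mathbf n$ on $D\cap\{\xi_1\le\xi_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace does not decrease $v_\rho$, by \eqref{branches}. Part (i) follows, because $G'=\Tr\,G-G$ and $G=q^{-1}\Tr\,G'-G'$. In (ii), $G$ lies in $\sO(\Di)$, and we apply \eqref{disc}.
\end{proof}

Suppose that the restriction of a concave function to a hyperplane is differentiable at a point $\xi$ interior to its domain. The supergradients at $\xi$ then form a segment perpendicular to the hyperplane, so the function has a one-sided gradient at $\xi$ from each side. This holds at almost every point of the hyperplane.

\begin{prop}\label{crossing}
Let $0\ne F_k\in M_k^{\mathrm{Iw}}$, for a sequence of weights $k\to\infty$. Suppose that, for some constants $b_k$, the functions $(\Phi_{F_k}-b_k)/k$ and $(\Phi_{\tau_1F_k}-b_k)/k$ converge on $D$ to $\phi$ and $\phi'$. Let $\xi\in D$ be a point of the wall $\xi_1=\xi_2$ at which the common restriction of $\phi$ and $\phi'$ to the wall is differentiable. Let $\eta,\eta'$ be their gradients at $\xi$ from the side $\xi_1<\xi_2$. Then at least one of the following holds:
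\begin{enumerate}
\item[(a)] $\eta_2'\le\eta_1$ and $\eta_2\le\eta_1'$;
\item[(b)] $\eta_2\le q\eta_1$ and $\eta_2'\le q\eta_1'$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\beta(t)=\phi(\xi+t\mathbf n)-\phi(\xi)$, define $\beta'$ in the same way from $\phi'$, and let $\varsigma=\eta_1+\eta_2=\eta_1'+\eta_2'$. For $t>0$, the point $\xi-\frac tq\mathbf n$ is obtained from the point $\xi-\frac t{q-1}e_{\{1,2\}}$ of the wall by increasing the first coordinate. So Proposition \ref{monotone} gives, as $t\to0^+$,
\begin{equation}\label{beta}
\beta(t)=t\,\frac{(q+1)\eta_2-\varsigma}{q-1}+o(t),\qquad (q-1)\beta(-t/q)\ge-t\varsigma+o(t),
\end{equation}
and likewise for $\beta'$.

For each $k$ choose $P\in\Sigma$ attaining the minimum in $\Phi_{F_k}(\xi)$. Let $G$ be the restriction of $F_k$ given by Lemma \ref{family}, scaled so that $v_\rho(G)=0$. Define $H$, $G'$, $S$ as in Proposition \ref{wronskian}. For $t$ in a fixed interval around $0$,
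\begin{equation}\label{minorant}
v_{\rho+t}(G)\ge k\beta(t)-o(k),\qquad v_{\rho+t}(G')\ge k\beta'(t)-o(k).
\end{equation}
Let $E$ be $S$ or $H$. Then $v_\rho(E)\ge0$, and $v_{\rho+t}(E)\ge-O(k)$ on this interval. After passing to a subsequence, either $v_\rho(E)=o(k)$, or $v_\rho(E)\ge ck$ with $c>0$ fixed. Call $E$ \emph{large} in the first case and \emph{small} in the second, which includes $E=0$. By concavity, a large $E$ has width $O(k)$, and a small $E$ satisfies $v_{\rho+t}(E)\ge ck/2$ on a smaller fixed interval. Since $G=S+H/(q+1)$, at least one of $S$ and $H$ is large.

Suppose that both are large. Proposition \ref{wronskian} (ii) and \eqref{minorant} give
$$\beta(t)+\beta'(t)+(q-1)\beta(-t/q)\le0$$
for small $t>0$. By \eqref{beta} this yields $\eta_2+\eta_2'\le\varsigma$, which is (a).

Otherwise, let $E$ be the large one. It is a linear combination, with fixed coefficients, of $G$ and the small one, and also of $G'$ and the small one. So $v_{\rho+t}(E)\ge k\max(\beta(t),\beta'(t))-o(k)$ for small $|t|$. On the other hand,
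$$v_{\rho+t}(E)+(q-1)v_{\rho-t/q}(E)\le o(k)\qquad(t>0),$$
by Proposition \ref{wronskian} (i) if $E=S$, and by \eqref{disc} if $E=H$. Hence $\beta(t)+(q-1)\beta(-t/q)\le0$ for small $t>0$, and the same holds for $\beta'$. By \eqref{beta}, both $(q+1)\eta_2$ and $(q+1)\eta_2'$ are at most $q\varsigma$, which is (b).
\end{proof}

\section{Combinatorial lemmas}\label{comb}

For a function $Q$ on $\{0,\dots,n\}$ and $0<r<n$, put
$$\Lambda Q(r)=Q(r+1)-(q+1)Q(r)+qQ(r-1).$$
Thus $Q$ is $q$-convex if and only if $\Lambda Q\ge0$.

\begin{lemma}\label{max}
If $Q(0)=Q(n)=0$, and $\Lambda Q(r)\ge0$ whenever $Q(r)>0$, then $Q\le0$.
\end{lemma}

\begin{proof}
At the first point where $Q$ attains a positive maximum we would have $\Lambda Q<0$.
\end{proof}

\begin{lemma}\label{trunc}
Let $N\ge0$ be convex, with $N(0)=0$.
\begin{enumerate}
\item[(i)] There is a largest $q$-convex $\tilde N\le N$ with the same end points. Its slopes satisfy $0\le\tilde\mu_1\le\dots\le\tilde\mu_n$. For fixed $N(n)$ it depends continuously on $N$.
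\item[(ii)] If $\Lambda\tilde N(r)>0$, then $\tilde N(r)=N(r)$, $\tilde\mu_r<\tilde\mu_{r+1}$, and $r$ is a vertex of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function which vanishes for $r<n$ and equals $N(n)$ at $n$ is a competitor, and a supremum of competitors is a competitor. So $\tilde N$ exists and is non-negative, which gives the inequalities on its slopes. Lowering all the interior values of a $q$-convex function by $\delta>0$ keeps it $q$-convex. Hence $N\mapsto\tilde N$ is $1$-Lipschitz.

If $\Lambda\tilde N(r)>0$ and $\tilde N(r)<N(r)$, then we could raise the value at $r$ slightly. So $\tilde N(r)=N(r)$. Moreover $\tilde\mu_{r+1}>q\tilde\mu_r\ge\tilde\mu_r$. As $N\ge\tilde N$, with equality at $r$, the polygon $N$ also breaks at $r$.
\end{proof}

Let $\lambda_r$ be the indicator vector of $\{n-r+1,\dots,n\}$. The alcove $A$ is the sum of $\R\one$ and the simplex with vertices $\lambda_0=0,\lambda_1,\dots,\lambda_{n-1}$. Write $\eta_I=\langle\eta,e_I\rangle$.

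\begin{prop}\label{linear}
Let $N$ be as in Lemma \ref{trunc}, with $N(n)=1$. Let $\Psi:\R^n\to\R$ have the following properties.
\begin{enumerate}
\item[(1)] It is Lipschitz, $S_n$-invariant and concave on each alcove, with $\Psi(0)=0$ and $\Psi(\xi+t\one)=\Psi(\xi)+t$.
\item[(2)] Let $a\ne b$. At almost every point of a wall $\xi_a-\xi_b\in\Z$, let $\eta^-$ and $\eta^+$ be the gradients from the sides on which $\xi_a-\xi_b$ is smaller and larger. Then $\eta_a^+\le\eta_a^-$ or $\eta_b^-\le q\eta_a^-$.
\item[(3)] If $\xi$ lies on no wall and $|I|=r$, then $\Psi(\xi+(j+1)e_I)-\Psi(\xi+je_I)\ge N(r)$ for some integer $j\ge0$.
\item[(4)] Almost everywhere on $A$, the gradient satisfies $\eta_i\ge q\eta_{i+1}$ for $0<i<n$.
\item[(5)] For every set $R\subset\{1,\dots,n-1\}$ of vertices of $N$, there are sets $I_r$ of size $r$ with $\Psi(\sum_{r\in R}e_{I_r})\le\sum_{r\in R}N(r)$.
\end{enumerate}
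Then $\Psi(\xi)=\langle h,\xi\rangle$ on $A$, where $h=(\tilde\mu_n,\dots,\tilde\mu_1)$.
\end{prop}

\begin{proof}
\emph{Step 1: a lower bound for the gradient.} Let $M(r)$ be the essential infimum of $\eta_I$, over all sets $I$ of size $r$ and all gradients $\eta$ of $\Psi$. Then $M(0)=0$ and $M(n)=1$. We have $\Psi(\xi+te_I)\ge\Psi(\xi)+tM(|I|)$ for all $\xi$ and $t\ge0$, so the one-sided gradients at walls also satisfy $\eta_I\ge M(|I|)$. We claim that
\begin{equation}\label{claim}
M(r)<N(r)\ \Longrightarrow\ \Lambda M(r)\le0.
\end{equation}

Take $0<\epsilon<N(r)-M(r)$. For some $I$ of size $r$, the inequality $\eta_I<M(r)+\epsilon$ holds on a set of positive measure. Start from a point of this set and move in the direction $e_I$. We may choose the point off the walls, and so that the ray meets walls one at a time, at points where (2) holds. Inside an alcove the derivative of $\Psi$ along the ray does not increase. Each wall that we cross has the form $\xi_a-\xi_b\in\Z$ with $a\in I$ and $b\notin I$, and the derivative changes there by $\eta_a^+-\eta_a^-$. By (3) there is a first wall at which this change is positive. At that wall, $\eta=\eta^-$ satisfies $\eta_I<M(r)+\epsilon$, and $\eta_b\le q\eta_a$ by (2). Therefore
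$$M(r+1)+qM(r-1)\le(\eta_I+\eta_b)+q(\eta_I-\eta_a)\le(q+1)\eta_I<(q+1)(M(r)+\epsilon).$$
This proves \eqref{claim}. Lemma \ref{max}, applied to $\tilde N-M$, now gives $M\ge\tilde N$.

Put $\psi=\Psi-\langle h,\cdot\rangle$. Since $\langle h,\lambda_r\rangle=\tilde N(r)$, the function $\psi$ is non-decreasing in each direction $\lambda_r$. In particular $\psi\ge0$ on the cone $\xi_1\le\dots\le\xi_n$, which contains $A$.

\emph{Step 2: vanishing on a face.} Let $R=\{r:\Lambda\tilde N(r)>0\}$. By Lemma \ref{trunc} (ii) we may apply (5) to $R$. After permuting coordinates, the resulting vector $\zeta=\sum_{r\in R}e_{I_r}$ lies in the cone above. Hence
$$\sum_{r\in R}\tilde N(r)\ \ge\ \Psi(\zeta)\ \ge\ \langle h,\zeta\rangle=\sum_{r\in R}h_{I_r}\ \ge\ \sum_{r\in R}\tilde N(r).$$
Equality holds throughout. As $\tilde\mu_r<\tilde\mu_{r+1}$ for $r\in R$, this forces $e_{I_r}=\lambda_r$. So $\psi(\sum_{r\in R}\lambda_r)=0$. By monotonicity, $\psi$ vanishes on the simplex $A_R$ with vertices $0$ and $\lambda_r$, $r\in R$.

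\emph{Step 3: a supergradient.} Choose $\xi$ in the relative interior of $A_R$. Let $\eta$ be a limit of gradients of $\Psi$ at interior points of $A$ which tend to $\xi$ and satisfy (4). Then $\eta$ is a supergradient of $\Psi|_A$ at $\xi$. Put $Q(r)=\langle\eta,\lambda_r\rangle$. By Step 2, $Q=\tilde N$ on $R\cup\{0,n\}$. By (4), $\Lambda Q\ge0$, whereas $\Lambda\tilde N=0$ outside $R$. So $Q\le\tilde N$ by Lemma \ref{max}, and $Q\ge\tilde N$ by Step 1. Thus $\eta=h$. It follows that $\psi\le\psi(\xi)=0$ on $A$, and so $\psi=0$ on $A$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the inequality fails, for a fixed $\epsilon$, along a sequence of eigenforms $f$ of weights $k\to\infty$. After passing to a subsequence, $N_f/k$ converges to a polygon $N$, and then $\tilde N_f/k\to\tilde N$ by Lemma \ref{trunc}.

For $w\in\widetilde W$, the functions $(\Phi_{f|w}-\Phi_f(0))/k$ are $1$-Lipschitz on $D$ by Proposition \ref{monotone}. They are locally bounded by \eqref{shift}, Lemma \ref{easy} (i) and induction on the length of $w$. By a diagonal argument we may assume that they converge locally uniformly, to $\phi_w$ say, for every $w$. We have $\phi_{w\sigma}(\xi)=\phi_w(\sigma\xi)$, and $\phi_{ws_i}=\phi_w$ on the wall fixed by $s_i$. So the formula
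$$\Psi(w\xi)=\phi_w(\xi)\qquad(w\in\widetilde W,\ \xi\in A)$$
defines a continuous function on $\R^n$. We verify the hypotheses of Proposition \ref{linear}.

(1) The invariance under $S_n$ follows from (H1). The rest is clear from the construction.

(2) Any two adjacent alcoves have the form $wA$ and $ws_1A$, with $ws_1$ longer than $w$. Apply Proposition \ref{crossing} to $F_k=f|w$. The function $\Psi\circ w$ equals $\phi$ on $A$ and $\phi'\circ s_1$ on $s_1A$. The first inequalities in (a) and (b) give (2) for one direction of crossing, and the second inequalities give it for the other.

(3) The ray $\xi+\R_{\ge0}e_I$ crosses each wall at most once, and only finitely many walls separate $\xi$ from $A$. After replacing $\xi$ by $\xi+j_0e_I$ with $j_0$ large, we may assume that the ray crosses none of the walls separating $\xi$ from $A$. Write $\xi=w\xi^0$ with $\xi^0\in A$. Then $\xi+je_I=wt^j\xi^0$, where $t$ is translation by some $e_{I'}$ with $|I'|=r$, and the lengths add in $wt^j$ for $j\ge0$. Thus $f|wt^j=U_{I'}^j(f|w)$. With $J=\binom nr$, property (H2) gives in the limit
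$$\Psi(\xi+Je_I)\ \ge\ \min_{1\le l\le J}\bigl(l\,N(r)+\Psi(\xi+(J-l)e_I)\bigr).$$
So one of the first $J$ increments is at least $N(r)$.

(4) By (H1) we may apply Lemma \ref{easy} (ii) to $\Pi^{1-i}f$. Then use \eqref{shift}.

(5) A vertex $r$ of $N$ is a vertex of $N_f$ for large $k$, so $v(a_r)/k\to N(r)$. Evaluating the relation (H3) at $\xi=0$ gives $\sum_{r\in R}N(r)\ge\phi_w(0)=\Psi(w(0))$ for one of the elements $w$ occurring there.

We conclude that $(\Phi_f-\Phi_f(0))/k\to\langle h,\cdot\rangle$ uniformly on $A$. Since $c_j=c_0+1-\nu_j$ for $0\le j\le n$, and $\sum h_j=1$, formula \eqref{xi} gives
$$\langle h,\xi\rangle-c_0(\xi)=1-\frac{qh_1}{q-1}+\sum_{i=1}^{n-1}\frac{h_i-qh_{i+1}}{q-1}\,\nu_i.$$
By \eqref{m}, the coefficient of $\nu_i$ is the limit of $m_i(f)/k$. In view of Lemma \ref{compare}, this contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
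We have $v_{\nu'}(f)\le v_\nu(f)+\langle e,\nu'-\nu\rangle$ for all $\nu'$. Letting $\nu'$ range over a fixed neighbourhood of $\nu$ in $\Delta$, Theorem \ref{main} gives $e=m(f)+o(k)$. Summing \eqref{m} and using $\sum_r\tilde\mu_r=k$, we find
$$k-\sum_{i=1}^{n-1}(q^i-1)\,m_i(f)=\frac{q^n-1}{q-1}\,\tilde\mu_1.$$
Together with \eqref{m}, this yields the displayed formulas. If $e_i\ge\delta k$ for all $i$ and $k$ is large, then every $m_i(f)$ is positive, so $\tilde N_f=N_f$ by Lemma \ref{trunc} (ii).
\end{proof}

\end{document}
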